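\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[text={460pt,600pt},centering]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}
\title[Embedding large random trees in Hilbert space]{Embedding large (sub)critical Bienaymé-Galton-Watson trees in Hilbert space: sharp distortion and heavy tails}
\author{Claude}
\date{Autonomous unpublished manuscript}

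\begin{abstract}
We determine the Euclidean distortion of Bienaymé-Galton-Watson trees conditioned to have $n$ vertices, up to an additive error that tends to zero. When the offspring distribution is critical and attracted to a stable law of index in $(1,2]$, which covers the uniform random tree, the distortion is $\sqrt{\log\log\log n}+o(1)$. The same holds for subcritical distributions with power tails. In the Cauchy regime, vertices of large degree raise it to $\sqrt{(1-\beta)\log\log n}+o(1)$, where $\beta\in[0,1)$ depends on the tail and $\beta=0$ matches the worst tree on $n$ vertices. Finally, we show that the worst case can be reached along a subsequence even if all moments of order less than $2$ are finite. The upper bounds rest on a deterministic embedding theorem involving the Horton-Strahler numbers of erased subtrees.
\end{abstract}
\maketitle

\section{Introduction and main results}
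Bienaymé-Galton-Watson trees conditioned on their size are the standard model for a large random tree. They include the uniform labelled, plane and binary trees, see Janson \cite{J}. Like every finite metric space, such a tree has a Euclidean distortion, which measures how far it is from being a subset of Hilbert space. The distortion of trees has been studied since Bourgain \cite{B} used it to characterize superreflexive Banach spaces.

This paper computes the distortion of a typical large tree. We first prove an embedding theorem for deterministic trees with an optimal leading constant. We then apply it to conditioned trees, and we examine how vertices of large degree change the answer.

The order of magnitude in the extremal problem is known. Bourgain \cite{B} showed that the complete binary tree of height $h$ has distortion of order $\sqrt{\log h}$, see also Linial and Saks \cite{LS}. Improving on Linial, Magen and Saks \cite{LMS}, Matoušek \cite{M} proved that every tree with $n$ vertices has distortion $O(\sqrt{\log\log n})$. Gupta, Krauthgamer and Lee \cite{GKL} treated doubling trees. The closest work to ours is that of Lee, Naor and Peres \cite{LNP}, who characterized the distortion of any tree, up to universal factors, through Markov convexity and through optimal edge colorings. They also showed that the largest binary tree contained in a tree does not determine its distortion.

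For conditioned trees, the explicit bounds leave a wide gap. The largest complete binary subtree has height of order $\log\log n$, see Cai and Devroye \cite{CD} and Kortchemski and Vetter \cite{KV}. With Bourgain's theorem, this gives a lower bound of order $\sqrt{\log\log\log n}$. Matoušek's upper bound is governed by the Horton-Strahler number, which is of order $\log n$ by Brandenberger, Devroye and Reddad \cite{BDR} and Khanfir \cite{K}, so it gives nothing better than the worst case. To our knowledge, the characterization of \cite{LNP} has not been evaluated on these trees, and even the order of their distortion had not been determined. We obtain it up to an additive $o(1)$, a precision that a characterization up to constant factors cannot provide.

A few definitions are needed for the statements. All logarithms are natural.

\subsection{Euclidean distortion}
A finite rooted tree $\bt$ is equipped with its graph distance $d$. Its Euclidean distortion $c_2(\bt)$ is the least $D\geq1$ for which there is a map $f$ from $\bt$ to a Hilbert space such that:
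\[
d(x,y)\leq\norm{f(x)-f(y)}\leq D\,d(x,y),\quad\forall x,y\in\bt.
\]
A subtree of $\bt$ has distortion at most $c_2(\bt)$. We write $\B_h$ for the complete binary tree of height $h$.

\subsection{Bienaymé-Galton-Watson trees}
Let $\xi$ be a random variable with distribution $\mu$ on $\{0,1,\dots\}$ such that $\E[\xi]\leq1$ and $\P(\xi\geq2)>0$. We call $\mu$ critical if $\E[\xi]=1$ and subcritical otherwise. Let $\T$ be a Bienaymé-Galton-Watson tree with offspring distribution $\mu$, and let $T_n$ be $\T$ conditioned to have $n$ vertices. Limits are taken along those $n$ for which this event has positive probability. The law $\mu$ is attracted to a stable law of index $\alpha\in(1,2]$ if $x\mapsto\E[\xi^2;\,\xi\leq x]$ is regularly varying with index $2-\alpha$. Finite variance is included, with $\alpha=2$.

\subsection{Erased trees and the Horton-Strahler number}
Denote by $|x|$ the height of a vertex $x$, by $\h(\bt)$ the height of $\bt$, and by $\bt(x)$ the fringe subtree made of $x$ and its descendants. For $r\geq0$ and $0\leq R\leq\infty$, set:
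\[
\bt^{r,R}=\{x\in\bt\colon |x|\leq R\text{ and }\h(\bt(x))\geq r\}.
\]
This is the tree erased by $r$ from its leaves, in the sense of Neveu \cite{N}, and cut at height $R$. It may be empty.

The Horton-Strahler number $S$ of the empty tree is $-1$. Otherwise, $S(\bt)$ is the least $k\geq0$ such that all children $y$ of the root satisfy $S(\bt(y))\leq k$, with equality for at most one of them. For an integer $K\geq1$, we use the local version:
\[
S_K(\bt)=\max\left\{S\big(\bt(x)^{r,Kr}\big)\colon x\in\bt,\ r\geq1\right\}.
\]

\subsection{Main results}
Our first theorem applies in particular to the uniform random tree.

\begin{thm}\label{thm:main}
Assume that one of the following holds:
\begin{enumerate}
\item[(i)] $\mu$ is critical and attracted to a stable law of index $\alpha\in(1,2]$;
\item[(ii)] $\mu$ is subcritical and $j^{-a}\leq\mu(j)\leq j^{-b}$ for all large $j$, where $a\geq b>2$.
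\end{enumerate}
Then, in probability:
\[
\lim_{n\to\infty}\Big(c_2(T_n)-\sqrt{\log\log\log n}\Big)=0.
\]
More precisely, there is a constant $C$ such that, with probability tending to $1$:
\begin{equation}\label{eq:main}
-C\leq c_2(T_n)^2-\log\log\log n\leq C(\log\log\log n)^{1/4}.
\end{equation}
\end{thm}
Section \ref{s:main} contains the proof. The limit does not depend on $\mu$. In particular, it is not affected by the vertex of macroscopic degree which appears for subcritical power laws, see \cite{J}.

\begin{remark}
By \cite[Section 1.1]{LNP}, for each $p\in(1,\infty)$ the $L^p$-distortion of a tree is comparable to $c_2^{\min(2/p,1)}$, with constants depending only on $p$. Thus the $L^p$-distortion of $T_n$ in Theorem \ref{thm:main} is of order $(\log\log\log n)^{1/\max(p,2)}$.
\end{remark}

In the Cauchy regime, vertices of large degree make deep binary subtrees much more likely, and one logarithm disappears.

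\begin{thm}\label{thm:cauchy}
Let $\beta\in[0,1)$. Assume that $\mu$ is critical and that, as $j\to\infty$:
\begin{equation}\label{eq:cauchy}
\mu(j)\asymp\frac{\e^{-(\log j)^\beta}}{j^2(\log j)^2}\cdot
\end{equation}
Then $c_2(T_n)-\sqrt{(1-\beta)\log\log n}$ converges to $0$ in probability.
\end{thm}
See Section \ref{s:cauchy}. No tree with $n$ vertices has distortion above $\sqrt{\log\log n}+o(1)$, see Corollary \ref{cor:det}. Hence for $\beta=0$ a typical tree is asymptotically extremal.

In both theorems, the distortion is that of the largest complete binary subtree, up to $o(1)$. This is not a general principle, and the hypothesis in Theorem \ref{thm:main}(i) cannot be replaced by a moment assumption of order less than $2$.

\begin{thm}\label{thm:irr}
There exist a critical $\mu$ with $\E[\xi^\gamma]<\infty$ for all $\gamma<2$, and a sequence $n_i\to\infty$, such that $c_2(T_{n_i})-\sqrt{\log\log n_i}$ converges to $0$ in probability. For this $\mu$ and some constant $C$, with probability tending to $1$, no vertex of $T_n$ is the root of a complete binary subtree of height larger than $C\log\log n$.
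\end{thm}
The obstruction here is a binary tree with very long edges, see Section \ref{s:irr}. An upper bound must therefore exclude such trees at all scales simultaneously. This is the role of the following deterministic result.

\begin{thm}\label{thm:det}
There are absolute constants $K_0$ and $C$ with the following property. If $K\geq K_0$ is a power of $2$ and $\bt$ is a finite rooted tree with $S_K(\bt)\leq K/(\log K)^2$, then:
\[
c_2(\bt)^2\leq\log K+C(\log K)^{1/4}.
\]
\end{thm}
Several ingredients of its proof have a history. Decompositions into monotone paths are used in \cite{LMS,M}. Selecting a scale at each vertex, and truncating the embedding according to the length of the current path, are ideas from \cite{LNP}, which builds on \cite{GKL}. Coordinates growing like the square root of the distance to an ancestor are classical for binary trees, see \cite{B,BS}. What we add is a counting argument which makes all but a vanishing fraction of every ancestral segment usable, and a two-sided truncation which preserves the leading constant.

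\begin{question}
Is $c_2(T_n)^2-\log\log\log n$ tight for the uniform random tree? Is there a formula for $c_2(T_n)$ which is valid for every critical $\mu$?
\end{question}

Section \ref{s:prelim} collects facts on $\T$ and $T_n$. The lower bound for binary trees is in Section \ref{s:binary}, and Theorem \ref{thm:det} is proved in Section \ref{s:det}. Section \ref{s:HS} estimates the Horton-Strahler number of the erased tree. Sections \ref{s:main}, \ref{s:cauchy} and \ref{s:irr} treat the three classes of offspring distributions in turn.

\section{The branching mechanism and the conditioned tree}\label{s:prelim}
This section gathers the elementary estimates used later.

\subsection{Notation}
We write $x\preccurlyeq y$ if $x$ is an ancestor of $y$ or $x=y$. Then $[x,y]$ is the set of vertices on the path from $x$ to $y$, and $(x,y]=[x,y]\setminus\{x\}$. The root is $\emptyset$. The letters $c,C$ denote positive constants which may change from line to line. They may depend on $\mu$, except in Sections \ref{s:binary} and \ref{s:det}. An event holds with high probability if its probability tends to $1$ as $n\to\infty$.

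The following facts are immediate by induction. The number $S$ does not increase when passing to a subtree, and $S(\bt)\leq\log|\bt|/\log2$. For $k\geq0$, we have $S(\bt)\geq k+1$ if and only if some vertex has two children $y$ with $S(\bt(y))\geq k$.

\subsection{The branching mechanism}
Let $g$ be the generating function of $\mu$. For $p\in(0,1]$, set:
\[
\psi(p)=g(1-p)-1+p,\qquad\varphi(p)=\frac{\psi(p)}{p},\qquad G(p)=p\psi'(p)-\psi(p).
\]
Mark each of $\xi$ children independently with probability $p$. The probability of at least one mark is $p-\psi(p)$, and the probability of at least two marks is $G(p)$.

The function $\psi'(p)=1-g'(1-p)$ is increasing and concave, with $\psi'(0)=1-\E[\xi]\geq0$. It follows that $\varphi$ is increasing and that:
\begin{equation}\label{eq:psi}
\varphi(p)\leq\psi'(p)\leq2\varphi(p)\quad\text{and}\quad G(p)\leq\psi(p).
\end{equation}
For $\gamma\in(1,2]$, we also have:
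\begin{equation}\label{eq:G}
\P(\xi\geq2)\,p^2\leq G(p)\leq\E[\xi^\gamma]\,p^\gamma\quad\text{and}\quad G(p)\geq c\,\P(\xi\geq2/p).
\end{equation}
The upper bound comes from $G(p)\leq\E[\min(1,\xi^2p^2)]$. For the last bound, take two disjoint groups of $\lfloor1/p\rfloor$ children. Each contains a mark with probability at least $1-\e^{-1/2}$.

Let $b_h$ be the probability that $\T$ contains a copy of $\B_h$ rooted at $\emptyset$. Then:
\begin{equation}\label{eq:bh}
b_0=1\quad\text{and}\quad b_{h+1}=G(b_h).
\end{equation}

\subsection{Fringe subtrees of the conditioned tree}
The conditioning will enter only through the following bound.

\begin{lemma}\label{lem:size}
Assume either that $\mu$ satisfies condition (i) of Theorem \ref{thm:main}, or that $\mu(j)\geq j^{-a}$ for some $a$ and all large $j$. Then there exists $A>0$ such that, for all large admissible $n$:
\begin{equation}\label{eq:H}
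\P(|\T|=n)\geq n^{-A}.
\end{equation}
\end{lemma}
\begin{proof}
Let $\Sigma_n$ be a sum of $n$ independent copies of $\xi$. The Otter-Dwass formula reads $\P(|\T|=n)=\P(\Sigma_n=n-1)/n$, see \cite{J}. In the first case, Gnedenko's local limit theorem \cite[Theorem 4.2.1]{IL} gives $\P(\Sigma_n=n-1)=n^{-1/\alpha+o(1)}$ along admissible $n$.

In the second case, say that the bound on $\mu(j)$ holds for $j\geq j_0$, and set $N=n-1-j_0$. Markov's inequality gives $\P(\Sigma_N\leq N)\geq1/(N+1)$. On this event, we let the next $j_0$ variables vanish and the last one equal $n-1-\Sigma_N\in[j_0,n]$. This yields $\P(\Sigma_n=n-1)\geq\mu(0)^{j_0}n^{-a-1}$, and $\mu(0)>0$.
\end{proof}

\begin{lemma}\label{lem:fringe}
Assume \eqref{eq:H}. For each $n$, let $\mathcal A_n$ be a set of finite plane trees.
\begin{enumerate}
\item[(i)] The probability that $T_n$ has a fringe subtree in $\mathcal A_n$ is at most $n^{A+1}\P(\T\in\mathcal A_n)$.
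\item[(ii)] If $\P(\T\in\mathcal A_n)\geq n^{-1/5}$, then $T_n$ has such a fringe subtree with high probability.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\xi_1,\xi_2,\dots$ be independent copies of $\xi$. Let $\T_i$ be the tree whose outdegrees in depth-first order form an initial segment of $(\xi_i,\xi_{i+1},\dots)$, and take $\T=\T_1$. Each $\T_i$ is distributed as $\T$. On $\{|\T|=n\}$, the fringe subtrees of $\T$ are $\T_1,\dots,\T_n$. A union bound gives (i).

For (ii), set $N=\lfloor\sqrt n\rfloor$ and $p=1-\E[\e^{-|\T|/N}]$. The branching property gives $1-p=\e^{-1/N}g(1-p)$, so $\psi(p)\leq\e^{1/N}-1$. By \eqref{eq:psi} and \eqref{eq:G}, we get $p\leq CN^{-1/2}$, and therefore $\P(|\T|>N)\leq Cn^{-1/4}$.

The $N$ events $\{\T_i\in\mathcal A_n,\ |\T_i|\leq N\}$ for $i=1,N+1,\dots,(N-1)N+1$ depend on disjoint sets of variables. For large $n$, each has probability at least $n^{-1/5}/2$. They all fail with probability at most $\exp(-cn^{3/10})$, which is $o(n^{-A})$.
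\end{proof}

\section{Distortion of the complete binary tree}\label{s:binary}
We need Bourgain's lower bound with its leading constant. The argument below expresses the Markov convexity of Hilbert space \cite{LNP}, with Hardy's inequality in place of a sum over dyadic scales.

\begin{proposition}\label{prop:binary}
For every $h\geq1$, we have $c_2(\B_h)^2\geq\log h-C$.
\end{proposition}
\begin{proof}
Let $f$ be a non-contracting $D$-Lipschitz map from $\B_h$ to a Hilbert space. Let $X_0,\dots,X_h$ be the walk which starts at the root and moves to a uniform child at each step. Write $\E_s$ for the conditional expectation given $X_0,\dots,X_s$. For $1\leq s\leq t\leq h$, set:
\[
a_{t,s}=(\E_s-\E_{s-1})[f(X_t)-f(X_{t-1})],\qquad m_{t,s}=(\E_s-\E_{s-1})[f(X_t)]=\sum_{i=s}^ta_{i,s}.
\]
By orthogonality of martingale increments, $\sum_{s\leq t}\E\norm{a_{t,s}}^2\leq D^2$ for each $t$.

Hardy's inequality \cite[Theorem 326]{HLP} states that $\sum_j(x_1+\dots+x_j)^2/j^2\leq4\sum_jx_j^2$ for nonnegative $x_j$. We apply it to $x_j=\norm{a_{s+j-1,s}}$, take expectations and sum over $s$. This gives:
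\begin{equation}\label{eq:hardy}
\sum_{t=1}^h\sum_{j=1}^t\frac{\E\norm{m_{t,t-j+1}}^2}{j^2}\leq4hD^2.
\end{equation}

Fix $\ell\leq t$. Let $X'$ agree with $X$ until time $t-\ell$ and then move independently. The expected number of further common steps is at most $1$, so $\E[d(X_t,X'_t)]\geq2(\ell-1)$. We deduce that
\[
\sum_{j=1}^\ell\E\norm{m_{t,t-j+1}}^2=\E\norm{f(X_t)-\E_{t-\ell}[f(X_t)]}^2=\frac12\E\norm{f(X_t)-f(X'_t)}^2\geq2(\ell-1)^2.
\]
After summation by parts, the inner sum in \eqref{eq:hardy} is thus at least
\[
\sum_{\ell=1}^{t-1}2(\ell-1)^2\Big(\frac1{\ell^2}-\frac1{(\ell+1)^2}\Big)\geq4\log t-C.
\]
Since $\sum_{t\leq h}\log t\geq h\log h-h$, the result follows.
\end{proof}

\section{Chain decomposition and embedding of a tree}\label{s:det}
Here we prove Theorem \ref{thm:det}. Fix a large $K=2^\kappa$, and set $\lambda=\log K$ and $k=\lfloor K/\lambda^2\rfloor$. Let $\bt$ be a finite rooted tree with $S_K(\bt)\leq k$. We first cut $\bt$ into chains so that every ancestral segment is mostly covered by long pieces of chains. We then build the embedding from this decomposition.

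\subsection{A decomposition into chains}
Suppose that every vertex which is not a leaf designates one child as its \emph{heir}. A vertex other than the root which is not an heir is a \emph{break}. A \emph{chain} starts at the root or at a break, and follows the heirs up to a leaf. The chains partition $\bt$. The \emph{age} $a(y)\geq1$ of a vertex $y$ is its rank in its chain.

\begin{proposition}\label{prop:chains}
The heirs can be chosen so that the following holds with some $\eta\leq C/\lambda$. If $x\preccurlyeq v$ and $[x,v]$ has $m$ vertices, then at most $\eta m$ vertices $y\in[x,v]$ satisfy $a(y)<m/K$.
\end{proposition}

We now describe the choice. For $j\geq0$, a \emph{$j$-cell} is an interval of $2^j$ integers starting at a multiple of $2^j$. A \emph{$j$-block} is a $(j+\kappa)$-cell. For $x\in\bt$, let $J$ be the $j$-block containing $|x|$, and set:
\[
s_j(x)=S\big(\bt(x)^{2^j,\,\max J-|x|}\big)\in\{-1,0,\dots,k\}.
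\]
We have $s_j(x)\geq0$ if and only if $\h(\bt(x))\geq2^j$. Suppose that $|x|+1\in J$. Then the trees defining $s_j$ at the children of $x$ are either empty or fringe subtrees of the one defining $s_j(x)$. Hence every child $y$ satisfies $s_j(y)\leq s_j(x)$, and if $s_j(x)\geq0$ then equality holds for at most one child.

Set $\theta=2\kappa(k+1)+1$. The heirs are chosen by induction on the height. We say that $j$ is \emph{active} at $x$ if both of the following hold:
\begin{itemize}
\item $s_j(x)\geq0$;
\item the heights of the breaks in $[\emptyset,x]$ meet at least $\theta$ of the $j$-cells inside the $j$-block of $|x|+1$.
\end{itemize}
The second condition forces $|x|$ and $|x|+1$ to lie in the same $j$-block. If no $j$ is active at $x$, the heir of $x$ is arbitrary. Otherwise, let $j$ be the smallest active value. The heir is then a child maximizing $s_j$, and the other children are called breaks of \emph{type} $j$.

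Along an ancestral line, $s_j$ is nonincreasing within a $j$-block, and it decreases strictly at each break of type $j$. Consequently:
\begin{equation}\label{eq:type}
\text{on an ancestral line, at most $k+1$ breaks of type $j$ have height in a given $j$-block.}
\end{equation}

A rule at a small scale may create breaks which in turn activate other scales. The next lemma shows that this cascade stays under control.

\begin{lemma}\label{lem:cells}
Let $v\in\bt$, let $j\geq0$ and let $I$ be a $j$-block. The set
\[
\Gamma=I\cap\{|y|\colon y\preccurlyeq v\text{ is a break and }|y|\leq|v|-2^j\}
\]
meets at most $M=4\kappa(k+1)+1$ of the $j$-cells.
\end{lemma}
\begin{proof}
We identify an ancestor of $v$ with its height. We may assume that $\Gamma$ meets more than $\theta$ of the $j$-cells. Let $m_0$ be the first integer after the $\theta$-th of them, and set $\Gamma'=\Gamma\cap[m_0,\infty)$. At the parent of every element of $\Gamma'$, the value $j$ is active. Thus every element of $\Gamma'$ has a type $i\leq j$.

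Call a pair $(i,J)$ \emph{used} if $i\leq j$, $J$ is an $i$-block, and $\Gamma'\cap J$ contains a break of type $i$. In that case $J\subset I$. By \eqref{eq:type}, $|\Gamma'|$ is at most $k+1$ times the number of used pairs. We count these in two groups.

First, suppose that $J$ is not contained in $[m_0,\infty)$. Then $J$ contains both $m_0-1$ and $m_0$. Since $m_0$ is a multiple of $2^j$, this requires $j-\kappa<i\leq j$. There are at most $\kappa$ such pairs.

Next, suppose that $J\subset[m_0,\infty)$. The breaks which made $i$ active belong to $\Gamma'\cap J$, so this set meets at least $\theta$ of the $i$-cells. It therefore contains at least $\theta-1$ couples of consecutive elements of $\Gamma'$ lying in different $i$-cells. On the other hand, two given integers lie in different $i$-cells and in the same $i$-block for at most $\kappa$ values of $i$. Hence there are at most $\kappa|\Gamma'|/(\theta-1)$ pairs in this group.

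Altogether, we get:
\[
|\Gamma'|\leq(k+1)\Big(\kappa+\frac{\kappa|\Gamma'|}{\theta-1}\Big)=\kappa(k+1)+\frac{|\Gamma'|}2\cdot
\]
Thus $|\Gamma'|\leq2\kappa(k+1)$, and $\Gamma$ meets at most $\theta+|\Gamma'|\leq M$ cells.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:chains}]
If $m\leq K$, no vertex has age less than $m/K$. Otherwise, choose $j$ with $2^{j-1}<m/K\leq2^j$. The heights of $[x,v]$ meet at most two $j$-blocks. Let $y\in[x,v]$ have age less than $m/K$, and let $z$ be the first vertex of its chain, so that $|y|-|z|<2^j$. There are three cases.
\begin{itemize}
\item If $z\preccurlyeq x$, then $y$ is among the first $2^j$ vertices of $[x,v]$.
\item If $|z|>|v|-2^j$, then $y$ is among the last $2^j$ vertices.
\item Otherwise, $|z|$ lies in one of at most $2M$ cells given by Lemma \ref{lem:cells}, and $|y|$ lies in that cell or in the next one.
\end{itemize}
The number of such $y$ is at most $(4M+2)2^j\leq(8M+4)m/K$. We take $\eta=(8M+4)/K$, which is at most $C/\lambda$ because $\kappa\leq2\lambda$ and $k\leq K/\lambda^2$.
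\end{proof}

\subsection{The embedding}
For $i\geq1$, set $\omega_i=2(\sqrt i-\sqrt{i-1})=\int_{i-1}^is^{-1/2}\,ds$. We have:
\begin{equation}\label{eq:omega}
\sum_{i=1}^m\omega_i=2\sqrt m,\qquad\omega_i\leq\frac2{\sqrt i},\qquad\text{and}\quad\omega_i^2\leq\int_{i-1}^i\frac{ds}s\quad\text{for }i\geq2.
\end{equation}
For $x\preccurlyeq y$, let $i(x,y)=|y|-|x|+1$. We say that $y$ is \emph{seen} from $x$ if
\begin{equation}\label{eq:seen}
\lambda^{-2}a(y)\leq i(x,y)\leq Ka(y).
\end{equation}
Take an orthonormal family made of one vector $e_x$ for each vertex $x$ and one vector $e_\chi$ for each chain $\chi$. Define:
\[
f(v)=\sum_{x\preccurlyeq v}F_x(v)\,e_x+\lambda^{1/8}\sum_\chi\big|\chi\cap[\emptyset,v]\big|\,e_\chi,\qquad
F_x(v)=\sum_{\substack{y\in[x,v]\\y\text{ seen from }x}}\omega_{i(x,y)}.
\]

\begin{lemma}\label{lem:lip}
The map $f$ is Lipschitz, with squared constant at most $\lambda+2\log\lambda+\lambda^{1/4}+4$.
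\end{lemma}
\begin{proof}
It is enough to consider a vertex $y$ and its parent $y'$. Exactly one chain coordinate changes, by $\lambda^{1/8}$. The coordinate $e_x$ changes by $\omega_{i(x,y)}$ if $y$ is seen from $x$, and it is unchanged otherwise. Let $i_0=\lceil\lambda^{-2}a(y)\rceil$. By \eqref{eq:omega}, we get:
\[
\norm{f(y)-f(y')}^2\leq\lambda^{1/4}+\sum_{i=i_0}^{Ka(y)}\omega_i^2\leq\lambda^{1/4}+4+\log\frac{Ka(y)}{i_0}\leq\lambda^{1/4}+4+\log(K\lambda^2).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:colip}
For all $v,v'\in\bt$, we have $\norm{f(v)-f(v')}^2\geq(1-C\lambda^{-3/4})\,d(v,v')^2$.
\end{lemma}
\begin{proof}
Let $z$ be the most recent common ancestor of $v$ and $v'$, and let $\chi$ be its chain. Set $\ell=d(z,v)$ and $b=|\chi\cap(z,v]|$, and define $\ell',b'$ in the same way from $v'$. At most one of $b,b'$ is nonzero, so $(b-b')^2=b^2+b'^2$. For $x\in(z,v]$, the coordinate $e_x$ of $f(v')$ vanishes, and symmetrically. Therefore:
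\begin{equation}\label{eq:split}
\norm{f(v)-f(v')}^2\geq\Big(\sum_{x\in(z,v]}F_x(v)^2+\lambda^{1/4}b^2\Big)+\Big(\sum_{x\in(z,v']}F_x(v')^2+\lambda^{1/4}b'^2\Big).
\end{equation}

Fix $x\in(z,v]$. We can write $F_x(v)=2\sqrt{i(x,v)}-\delta_x$, where $\delta_x$ is the sum of $\omega_{i(x,y)}$ over the vertices $y\in[x,v]$ which violate \eqref{eq:seen}.

Consider first those $y$ with $i(x,y)<\lambda^{-2}a(y)$. If $y\notin\chi$, its chain starts in $(z,v]$, so $a(y)\leq\ell$ and $i(x,y)<\lambda^{-2}\ell$. If $y\in\chi$, then $x\in\chi$ and $i(x,y)\leq b$. By \eqref{eq:omega}, these vertices contribute at most $2\lambda^{-1}\sqrt\ell+2\sqrt b\,\mathbf1_{\{x\in\chi\}}$.

Next, let $y_1,\dots,y_N$ be the vertices with $i(x,y)>Ka(y)$, listed by increasing height. Proposition \ref{prop:chains} applied to $[x,y_q]$ gives $q\leq\eta\,i(x,y_q)$. In particular $N\leq\eta\ell$, and these vertices contribute at most $\sum_{q\leq N}2\sqrt{\eta/q}\leq4\eta\sqrt\ell$.

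We have shown that $\delta_x\leq C\lambda^{-1}\sqrt\ell+2\sqrt b\,\mathbf1_{\{x\in\chi\}}$. As $x$ ranges over $(z,v]$, the number $i(x,v)$ ranges over $1,\dots,\ell$. Using $(2\sqrt i-\delta)^2\geq4i-4\delta\sqrt i$, we obtain:
\[
\sum_{x\in(z,v]}F_x(v)^2\geq2\ell^2-4\sqrt\ell\sum_{x\in(z,v]}\delta_x\geq(2-C\lambda^{-1})\ell^2-8b^{3/2}\ell^{1/2}.
\]
The inequality $X^{3/4}Y^{1/4}\leq X+Y$ gives $8b^{3/2}\ell^{1/2}\leq\lambda^{1/4}b^2+8^4\lambda^{-3/4}\ell^2$. Thus the first bracket in \eqref{eq:split} is at least $(2-C\lambda^{-3/4})\ell^2$, and the same bound holds for the second with $\ell'$. We conclude using $2\ell^2+2\ell'^2\geq(\ell+\ell')^2=d(v,v')^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:det}]
For large $K$, Lemmas \ref{lem:lip} and \ref{lem:colip} give:
\[
c_2(\bt)^2\leq\frac{\lambda+C\lambda^{1/4}}{1-C\lambda^{-3/4}}=\lambda+O(\lambda^{1/4}).\qedhere
\]
\end{proof}

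For $Z\geq3$, let $K(Z)$ be the least power of $2$ which is at least $Z(\log Z)^3$.

\begin{corollary}\label{cor:det}
Fix $C_0>0$. If $Z$ is large enough and $S_{K(Z)}(\bt)\leq C_0Z$, then:
\[
c_2(\bt)^2\leq\log Z+C(\log Z)^{1/4}.
\]
In particular, uniformly over trees with $n$ vertices, $c_2(\bt)\leq\sqrt{\log\log n}+o(1)$.
\end{corollary}
\begin{proof}
With $K=K(Z)$, we have $\log K=\log Z+O(\log\log Z)$ and $K/(\log K)^2\geq cZ\log Z$. So Theorem \ref{thm:det} applies. For the last claim, take $Z=\log n$ and use $S_K(\bt)\leq S(\bt)\leq\log n/\log2$.
\end{proof}

\section{Horton-Strahler number of the erased tree}\label{s:HS}
Our aim is a tail bound for $S(\T^{r,Kr})$ which is uniform in $r$. Set $u_r=\P(\h(\T)\geq r)$. The recursion in the first part of the next lemma is standard when $r=0$, see \cite{BDR,K}.

\begin{lemma}\label{lem:rec}
Let $r\geq0$ and $R\geq1$ be integers. For $k\geq0$, set $q_k=\P(S(\T^{r,\infty})\geq k)$ and $p_k=\P(S(\T^{r,R})\geq k)$. Then:
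\begin{enumerate}
\item[(i)] $q_{k+1}=G(q_k)/\psi'(q_k)$ and $p_k\leq q_k\leq2^{-k}u_r$;
\item[(ii)] $p_{k+1}\leq R\,\psi(p_k)$;
\item[(iii)] $r\,\varphi(u_r)\leq\log(1/u_r)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Call a child $y$ of the root good if $S(\T(y)^{r,\infty})\geq k$. We have $S(\T^{r,\infty})\geq k+1$ in exactly two situations. Either two or more children are good, or a single child is good and its number is at least $k+1$. This reads $q_{k+1}=G(q_k)+q_{k+1}g'(1-q_k)$. By \eqref{eq:psi}, we get:
\[
q_{k+1}=\frac{G(q_k)}{\psi'(q_k)}=q_k-\frac{\psi(q_k)}{\psi'(q_k)}\leq\frac{q_k}2\cdot
\]
Since $q_0=u_r$ and $\T^{r,R}\subset\T^{r,\infty}$, this proves (i).

If $S(\T^{r,R})\geq k+1$, then some vertex of height less than $R$ has two children $y$ with $S(\T(y)^{r,R})\geq k$. Each generation has mean size at most $1$. So the expected number of such vertices is at most $RG(p_k)\leq R\psi(p_k)$, which gives (ii).

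Finally, we have $u_0=1$ and $u_{i+1}=u_i-\psi(u_i)$. As $\psi$ and $\varphi$ are increasing, we deduce that
\[
r=\sum_{i<r}\frac{u_i-u_{i+1}}{\psi(u_i)}\leq\int_{u_r}^1\frac{dp}{p\,\varphi(p)}\leq\frac{\log(1/u_r)}{\varphi(u_r)}\cdot\qedhere
\]
\end{proof}

The bound (i) gives geometric decay. Once $p_k$ is small enough, the bound (ii) takes over and the decay becomes doubly exponential.

\begin{proposition}\label{prop:tail}
Let $B,\Lambda\geq1$ and $U\geq3$ be such that:
\begin{equation}\label{eq:reg}
\varphi(p)\leq B\,(p/p')^{1/\Lambda}\,\varphi(p')\quad\text{whenever}\quad\e^{-U}\leq p\leq p'\leq1.
\end{equation}
Then, for all integers $r,K\geq1$ and $k\geq8\Lambda\log(BKU)$, we have $\P(S(\T^{r,Kr})\geq k)\leq\e^{-U}$.
\end{proposition}
\begin{proof}
We use Lemma \ref{lem:rec} with $R=Kr$, and suppose that $p_k>\e^{-U}$. For $i\leq k$, set $x_i=\log(u_r/p_i)$, so that $i\log2\leq x_i<U$. Let $E=\log(BKU)\geq1$. For $i<k$, parts (ii) and (iii) of the lemma, together with \eqref{eq:reg}, give:
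\[
\frac{p_{i+1}}{p_i}\leq Kr\varphi(p_i)\leq BK\,r\varphi(u_r)\,\e^{-x_i/\Lambda}\leq\e^{E-x_i/\Lambda}.
\]
Set $i_0=\lceil3\Lambda E\rceil$, and note that $2i_0\leq k$. For $i_0\leq i<k$ we have $x_i\geq2\Lambda E$, hence:
\[
x_{i+1}\geq x_i+\frac{x_i}\Lambda-E\geq\Big(1+\frac1{2\Lambda}\Big)x_i\geq\e^{1/(3\Lambda)}x_i.
\]
It follows that $x_{2i_0}\geq\e^{i_0/(3\Lambda)}\geq\e^E\geq U$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:upper}
Assume \eqref{eq:H} and set $U=(A+3)\log n$. Assume that \eqref{eq:reg} holds with a constant $B$ and with some $\Lambda=\Lambda(n)\in[1,CU]$. Set $Z=\Lambda\log U$. Then, with high probability:
\[
c_2(T_n)^2\leq\log Z+C(\log Z)^{1/4}.
\]
\end{corollary}
\begin{proof}
Take $K=K(Z)$ and $k=\lceil8\Lambda\log(BKU)\rceil$. Since $\log K=O(\log U)$, we have $k=O(Z)$. Let $\mathcal A_n$ be the set of trees $\bt$ such that $S(\bt^{r,Kr})\geq k$ for some $1\leq r\leq n$. Proposition \ref{prop:tail} gives $\P(\T\in\mathcal A_n)\leq n\e^{-U}$. Values $r>n$ play no role for a tree with $n$ vertices, so Lemma \ref{lem:fringe}(i) yields $\P(S_K(T_n)\geq k)\leq1/n$. It remains to apply Corollary \ref{cor:det}.
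\end{proof}

\section{Distortion of the conditioned tree}\label{s:main}
We now combine the previous sections.

\begin{proof}[Proof of Theorem \ref{thm:main}]
It is enough to prove \eqref{eq:main}. By Lemma \ref{lem:size}, \eqref{eq:H} holds in both cases. Set $U=(A+3)\log n$.

We start with the lower bound. Let $\rho=\P(\xi\geq2)\in(0,1)$. From \eqref{eq:bh} and \eqref{eq:G}, we get $\rho b_{h+1}\geq(\rho b_h)^2$, so $b_h\geq\rho^{2^h}$. Hence $b_h\geq n^{-1/5}$ for some $h\geq c\log\log n$. By Lemma \ref{lem:fringe}(ii), $T_n$ contains $\B_h$ with high probability. Proposition \ref{prop:binary} then gives $c_2(T_n)^2\geq\log\log\log n-C$.

For the upper bound in case (i), observe that $\psi''(p)=\E[\xi(\xi-1)(1-p)^{\xi-2}]$. By Karamata's Tauberian theorem \cite[Theorem 1.7.1]{BGT}, this function is regularly varying at $0$ with index $\alpha-2$. Integrating twice from $\psi(0)=\psi'(0)=0$, we find that $\varphi$ is regularly varying with index $\alpha-1>0$. It is also continuous and positive on $(0,1]$. Potter's bounds \cite[Theorem 1.5.6]{BGT} therefore give \eqref{eq:reg} for all $U$, with $\Lambda=2/(\alpha-1)$ and a constant $B$. Corollary \ref{cor:upper} applies, with $\log Z=\log\log\log n+O(1)$.

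In case (ii), choose $\gamma\in(1,2]$ with $\E[\xi^\gamma]<\infty$, and set $q_k=\P(S(\T)\geq k)$. Since $\psi'\geq1-\E[\xi]>0$, Lemma \ref{lem:rec}(i) with $r=0$ and \eqref{eq:G} give $q_k\leq2^{-k}$ and $q_{k+1}\leq Cq_k^\gamma$. Hence there is $k_0$ such that $q_k\leq\exp(-\gamma^{k-k_0})$ for $k\geq k_0$. By \eqref{eq:H}, it follows that $S(T_n)\leq C\log U$ with high probability. Since $S_K\leq S$, we conclude by Corollary \ref{cor:det} with $Z=\log U$.
\end{proof}

\section{Cauchy case}\label{s:cauchy}
In this section, $\mu$ is critical and satisfies \eqref{eq:cauchy}. The function $\varphi$ is now slowly varying, so the parameter $\Lambda$ has to grow with $n$.

\begin{lemma}\label{lem:cauchy}
We have $\varphi(\e^{-u})\asymp(1+u)^{-1-\beta}\e^{-u^\beta}$, uniformly in $u\geq0$.
\end{lemma}
\begin{proof}
By continuity and positivity, only large $u$ need to be considered. Let $p=\e^{-u}$. Using \eqref{eq:psi} and criticality, we have:
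\[
\varphi(p)\asymp\psi'(p)=\E\big[\xi\big(1-(1-p)^{\xi-1}\big);\,\xi\geq2\big]\asymp\E[\xi;\,\xi>1/p]+p\,\E[\xi^2;\,2\leq\xi\leq1/p].
\]
The first term is of order $\int_u^\infty y^{-2}\e^{-y^\beta}\,dy\asymp u^{-1-\beta}\e^{-u^\beta}$. By Karamata's theorem, the second is of order $u^{-2}\e^{-u^\beta}$, which is smaller.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cauchy}]
Lemma \ref{lem:size} gives \eqref{eq:H}. Set $U=(A+3)\log n$.

Suppose that $\beta>0$. For $0\leq u'\leq u\leq U$, concavity gives $u^\beta-u'^\beta\geq\beta U^{\beta-1}(u-u')$. By Lemma \ref{lem:cauchy}, \eqref{eq:reg} holds with $\Lambda=U^{1-\beta}/\beta$ and a constant $B$. If $\beta=0$, it holds with $\Lambda=U$ and $B=\e$, because $\varphi$ is increasing. In both cases, Corollary \ref{cor:upper} shows that with high probability:
\[
c_2(T_n)^2\leq(1-\beta)\log\log n+C(\log\log n)^{1/4}.
\]

For the lower bound, let $p\in[1/n,1]$. The last inequality in \eqref{eq:G} and the tail \eqref{eq:cauchy} give:
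\[
G(p)\geq c\,\P(\xi\geq2/p)\geq p\,\e^{-D},\quad\text{where}\quad D=C\big((\log n)^\beta+\log\log n\big).
\]
By \eqref{eq:bh}, we deduce that $b_h\geq\e^{-hD}\geq n^{-1/5}$ for $h=\lfloor\log n/(5D)\rfloor$. Lemma \ref{lem:fringe}(ii) and Proposition \ref{prop:binary} show that with high probability:
\[
c_2(T_n)^2\geq(1-\beta)\log\log n-\log\log\log n-C.
\]
Both error terms are $o(\sqrt{\log\log n})$, so taking square roots finishes the proof.
\end{proof}

\section{An irregular offspring distribution}\label{s:irr}
We construct a law which imitates the Cauchy regime on a sparse sequence of scales.

For $s\geq1$, the \emph{$s$-skeleton} of a tree consists of the vertices whose height is a multiple of $s$, each one being joined to its ancestor $s$ generations below. The $s$-skeleton of $\T$ is again a Bienaymé-Galton-Watson tree. Mark each vertex of generation $s$ in $\T$ independently with probability $p$, and let $G_s(p)$ be the probability of at least two marks.

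\begin{lemma}\label{lem:skel}
The following holds.
\begin{enumerate}
\item[(i)] If $s\psi'(p)\leq1/2$, then $G_s(p)\geq sG(p/2)/2$.
\item[(ii)] If the $s$-skeleton of $\bt$ contains a copy of $\B_h$ rooted at $\emptyset$, then for every integer $m\geq2$ we have $c_2(\bt)\geq(1-1/m)\,c_2(\B_{\lfloor h/m\rfloor})$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $y_j$ be the probability of at least one mark when generation $j$ is marked. Then $y_0=p$ and $y_{j+1}=y_j-\psi(y_j)\geq(1-\psi'(p))y_j$. Hence $p/2\leq y_j\leq p$ for $j\leq s$. Decomposing at the root, we get:
\[
G_{j+1}(p)=G(y_j)+(1-\psi'(y_j))\,G_j(p)\geq G(p/2)+(1-\psi'(p))\,G_j(p)
\]
for $j<s$, with $G_0=0$. Since $(1-\psi'(p))^s\geq1/2$, this proves (i).

For (ii), view the vertices of $\B_h$ as binary words. Inserting $m-1$ zeros after each letter maps $\B_{\lfloor h/m\rfloor}$ into $\B_h$, hence into $\bt$. Take two words at distance $\ell$. If one is a prefix of the other, their images are at distance $sm\ell$ in $\bt$. Otherwise $\ell\geq2$, and this distance lies between $s(m\ell-2)\geq s(m-1)\ell$ and $sm\ell$.
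\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:irr}]
Set $r_1=100$, $r_{i+1}=\lceil\exp(r_i^2)\rceil$ and $R_i=r_i^{1+1/\log\log r_i}\leq r_i^2$. For $j\geq2$, define:
\[
\mu(j)=c_0\Big(\frac1{j^4}+\sum_{i\geq1}\frac{\mathbf1_{\{r_i\leq j\leq R_i\}}}{r_i\,j^2}\Big).
\]
We take $c_0$ small and choose $\mu(0)$ and $\mu(1)$ so that $\mu$ is a critical probability distribution. For $\gamma\in(1,2)$, the series $\sum_iR_i^{\gamma-1}/r_i$ converges, so $\E[\xi^\gamma]<\infty$. Lemma \ref{lem:size} gives \eqref{eq:H}.

By Lemma \ref{lem:rec}(i) with $r=0$, we have $b_h\leq\P(S(\T)\geq h)\leq2^{-h}$. By \eqref{eq:G}, we have $b_{h+1}\leq Cb_h^{3/2}$. So $b_h$ decays doubly exponentially, and the claim on complete binary subtrees follows from Lemma \ref{lem:fringe}(i).

Now fix a large $i$, and write $r=r_i$, $R=R_i$ and $n=n_i=r^{10}$. For $p\leq1/r$, we use $\psi'(p)\leq\E[\xi\min(1,\xi p)]$. The mass at $1$, the term $j^{-4}$ and the terms of index less than $i$ contribute at most $C\log r$ to the second moment of $\mu$. The remaining terms contribute at most $C(\log r)/r$ to its mean. Hence $\psi'(p)\leq C_1(\log r)/r$, and Lemma \ref{lem:skel}(i) applies with $s=\lfloor r/(2C_1\log r)\rfloor$.

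For $8/R\leq p\leq1/r$, the interval $[4/p,8/p]$ lies in $[r,R]$. Thus \eqref{eq:G} gives $G(p/2)\geq cp/r$, and we obtain:
\[
G_s(p)\geq\delta p,\quad\text{where}\quad\delta=c/\log r<1.
\]
Set $h=\lfloor\log r/(2(\log\log r)^2)\rfloor$. For large $r$, we have $\delta^h/r\geq8/R$. The probability that the $s$-skeleton of $\T$ contains $\B_h$ at its root is the $h$-th iterate of the increasing function $G_s$ at $1$. By induction, it is at least $\delta^h/r\geq r^{-2}=n^{-1/5}$.

By Lemma \ref{lem:fringe}(ii), some fringe subtree of $T_n$ has this property with high probability. We apply Lemma \ref{lem:skel}(ii) with $m=\lceil\log\log n\rceil$, and then Proposition \ref{prop:binary}. Since $\log\lfloor h/m\rfloor=\log\log n-O(\log\log\log n)$, we get $c_2(T_n)\geq\sqrt{\log\log n}-o(1)$. Corollary \ref{cor:det} gives the matching upper bound.
\end{proof}

\medskip
\begin{center}
\textbf{Index of notation}
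\medskip

\begin{tabular}{ll}
\multicolumn{2}{l}{\textbf{Trees}}\\
$\T$, $T_n$ & Bienaymé-Galton-Watson tree, and its version with $n$ vertices\\
$\B_h$ & complete binary tree of height $h$\\
$\bt(x)$ & fringe subtree at $x$\\
$\bt^{r,R}$ & tree erased by $r$ and cut at height $R$\\[.5em]
\multicolumn{2}{l}{\textbf{Functionals}}\\
$c_2$, $\h$ & Euclidean distortion and height\\
$S$, $S_K$ & Horton-Strahler number and its local version\\
$a(y)$ & age of $y$ in its chain\\[.5em]
\multicolumn{2}{l}{\textbf{Functions}}\\
$\psi(p)$, $\varphi(p)$ & $g(1-p)-1+p$ and $\psi(p)/p$\\
$G(p)$ & probability of at least two marked children\\
$b_h$ & probability that $\T$ contains $\B_h$ at its root\\
$u_r$ & $\P(\h(\T)\geq r)$
\end{tabular}
\end{center}
\end{document}
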